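\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\la}{\mathfrak a}
\newcommand{\lb}{\mathfrak b}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\lv}{\mathfrak v}
\newcommand{\z}{\mathfrak z}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Real algebraic nilmanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we ask which compact Riemannian nilmanifolds are isometric to real algebraic subsets of Euclidean space. When the Lie algebra is the sum of two Abelian ideals, we construct such a model for every lattice and every left-invariant metric. Its harmonic $1$-forms are polynomial. We then prove that no other nilmanifold has a model with this property. The condition on harmonic forms can be dropped when the isotropy algebra is Abelian, and in all dimensions up to five.
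\end{abstract}

\maketitle

\section{Introduction}

Two theorems of Nash realize an abstract compact manifold inside Euclidean space. By the first, completed by Tognoli, it is diffeomorphic to a non-singular real algebraic set, see \cite{Nas-1,Tog}. By the second, each of its Riemannian metrics is induced by a smooth embedding, see \cite{Nas-2} and the book \cite{Gro}. It is natural to ask when the two can be achieved at once, so that a given Riemannian manifold is \emph{isometric} to an algebraic set. Round spheres and products of circles are the obvious examples.

We study this problem for compact nilmanifolds $M=\Gamma\backslash N$ with left-invariant metrics. Their standard embeddings are built from theta functions. We know of no published answer for any non-flat example, not even in dimension three.

Much more is known about nilpotent groups in complex geometry. A Kähler nilmanifold is a torus \cite{Has}, and Morgan's work \cite{Mor} restricts the nilpotent quotients of the fundamental group of a smooth complex variety. The question whether a nilpotent fundamental group of such a variety must be virtually two-step is studied in \cite{Car-Tol,Agu-Cam,Rog}. These results do not decide our problem, since the fundamental group of a real algebraic set can be any finitely presented group. In real geometry, Bochnak and Kucharz \cite{Boc-Kuc} found that complex multiplication governs the algebraic line bundles on products of real elliptic curves. Our construction uses this phenomenon.

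Recall that a \emph{Nash submanifold} of Euclidean space is a smooth submanifold which is a semi-algebraic set. Our main result is the following classification.

\begin{theorem}\label{theo:main}
Let $M=\Gamma\backslash N$ be a compact nilmanifold with Lie algebra $\n$ and a left-invariant metric $g$. Then the following are equivalent.
\begin{enumerate}
\item[(i)] The algebra $\n$ is the sum of two Abelian ideals.
\item[(ii)] $(M,g)$ is isometric to a non-singular real algebraic subset of a Euclidean space, on which all left-invariant tensor fields are polynomial.
\item[(iii)] $(M,g)$ is isometric to a Nash submanifold of a Euclidean space whose harmonic $1$-forms are semi-algebraic.
\end{enumerate}
If the isotropy algebra of $(N,g)$ is Abelian, or if $\dim M\le 5$, they are also equivalent to
\begin{enumerate}
\item[(iv)] $(M,g)$ is isometric to a Nash submanifold of a Euclidean space.
\end{enumerate}
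\end{theorem}

Thus every compact Heisenberg manifold is isometric to an algebraic set. In contrast, a $4$-dimensional three-step nilmanifold is never isometric to one, whatever the left-invariant metric and the codimension. One case is left open. We do not prove that (iv) implies (i) when $\dim M\ge 6$ and the isotropy algebra is non-Abelian.

The models are constructed in Sections \ref{sec:abelian}--\ref{sec:embedding}. The obstruction is derived in Sections \ref{sec:families} and \ref{sec:obstruction}, and the last section treats low dimensions and examples.

\section{Real Algebraic Manifolds}

For the general theory we refer to \cite{BCR}. By a \emph{real variety} we mean a smooth quasi-projective variety $X$ defined over $\R$ with $X(\C)$ connected. Complex conjugation is an involution $\sigma$ of $X(\C)$ with fixed point set $X(\R)$. It induces the conjugate-linear involution
$$c(\alpha)=\overline{\sigma^*\alpha}$$
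on complex differential forms and on $H^*(X(\C),\C)$. An algebraic form is defined over $\R$ exactly when it is fixed by $c$.

When $X$ is affine, an algebraic tensor field defined over $\R$ is called \emph{polynomial}, and so is its restriction to $X(\R)$. Removing from an affine $X$ a divisor which is defined over $\R$ and has no real points leaves an affine real variety with the same real points. We call this \emph{shrinking} $X$.

By Grothendieck's theorem \cite{Grt}, the algebraic forms on a smooth affine variety compute its complex cohomology. Averaging over $c$ gives the following version.

\begin{lemma}\label{lemm:deRham}
Let $X$ be an affine real variety. Every class in $H^k(X(\C),\C)$ fixed by $c$ contains a closed polynomial form. A closed polynomial form whose class vanishes is the differential of a polynomial form.
\end{lemma}

A smooth function or tensor field on a Nash submanifold is called \emph{Nash} if it is semi-algebraic. Derivatives of Nash functions are Nash. Hence so are the induced metric, its Levi-Civita connection and the covariant derivatives of its curvature. The next result is due to Artin and Mazur.

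\begin{theorem}\cite[Theorem 8.4.4]{BCR}\label{theo:AM}
Let $P$ be a compact connected Nash submanifold and let $f_1,\dots,f_m$ be Nash functions on $P$. Then there is a diffeomorphism of $P$ onto a connected component of $X(\R)$, for some real variety $X$, under which each $f_j$ is the restriction of a regular function on $X$ defined over $\R$.
\end{theorem}

\section{Compact Nilmanifolds}

Let $N$ be a simply connected nilpotent Lie group with Lie algebra $\n$, let $\Gamma$ be a lattice in $N$, and put $M=\Gamma\backslash N$. Left-invariant tensor fields on $N$ descend to $M$, where we keep their name. We write
$$\z=[\n,\n],\qquad \lv=\n/\z,\qquad r=\dim\lv.$$
The group $\Gamma\cap\exp\z$ is a lattice in $\exp\z$, and the image of $\Gamma$ in $\lv$ is a lattice $\Lambda$, see \cite{Rag}. So $M$ fibres over its Albanese torus $T=\lv/\Lambda$. Nomizu's theorem \cite{Nom} states that $H^*(\n)\cong H^*(M,\R)$. The following standard fact expresses that $M\to T$ is harmonic, compare \cite{Gud-Sve}.

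\begin{lemma}\label{lemm:harmonic}
For any left-invariant metric, the harmonic $1$-forms on $M$ are the left-invariant forms which vanish on $\z$.
\end{lemma}

\begin{proof}
These forms are closed. They are co-closed because the divergence of $x\in\n$ is $-\trace\ad_x=0$. By Nomizu's theorem there are no others.
\end{proof}

The isometry group of a left-invariant metric on $N$ is $N\rtimes K$, where $K$ is the group of orthogonal automorphisms of $\n$, see \cite{Wil}. The \emph{isotropy algebra} is the Lie algebra of $K$. An automorphism acting trivially on $\lv$ is unipotent, so $K$ acts faithfully on $\lv$.

\begin{definition}
A Lie algebra is \emph{bipartite} if it is the sum, not necessarily direct, of two Abelian ideals.
\end{definition}

\begin{lemma}\label{lemm:bipartite}
The algebra $\n$ is bipartite if and only if $\z$ is central and there is a decomposition $\lv=\lv_1\oplus\lv_2$ such that the induced bracket $\Lambda^2\lv\to\z$ vanishes on $\Lambda^2\lv_1$ and on $\Lambda^2\lv_2$.
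\end{lemma}

\begin{proof}
If $\n=\la+\lb$ with Abelian ideals $\la$ and $\lb$, then $\z=[\la,\lb]$ lies in $\la\cap\lb$, which is central. Take $\lv_1=\la/\z$ and a complement $\lv_2$ of it contained in $\lb/\z$. Conversely, the inverse images of $\lv_1$ and $\lv_2$ in $\n$ are Abelian ideals with sum $\n$.
\end{proof}

\section{The Abelian Variety $E^r$}\label{sec:abelian}

In this section we choose an algebraic structure on the Albanese torus. Put $\zeta=e^{2\pi i/3}$ and $E=\C/\Z[\zeta]$. Complex conjugation makes $E$ an elliptic curve over $\R$. A point $z$ represents a real point exactly when $\im z\in(\sqrt3/2)\Z$, so $E(\R)=\R/\Z$. Let
$$A=E^r,\qquad A(\R)=\R^r/\Z^r,$$
with linear coordinates $z_1,\dots,z_r$.

\begin{proposition}\label{prop:torus}
The variety $A$ has the following properties.
\begin{enumerate}
\item[(a)] Every class in $H^2(A(\R),\Z)$ is the restriction of $c_1(L)$ for some algebraic line bundle $L$ on $A(\C)$.
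\item[(b)] There is an affine open subvariety $Y\subset A$, defined over $\R$ and containing $A(\R)$, such that every class in $H^{1,1}(A)$ which vanishes on $A(\R)$ also vanishes on $Y(\C)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $h$ be a Hermitian matrix with entries in $(2/\sqrt3)\Z[\zeta]$. The alternating form $\im\sum h_{jk}z_j\bar w_k$ is integral on the lattice $\Z[\zeta]^r$. By the Appell--Humbert theorem it is the Chern class of a line bundle. Its restriction to $A(\R)$ has the matrix $(\im h_{jk})$, which can be any skew-symmetric integer matrix. This proves (a).

These matrices $h$ span all Hermitian matrices over $\R$, so $H^{1,1}(A)$ is spanned by Chern classes. Restriction to $A(\R)$ is defined over $\Z$, and $H^2(A(\R),\Z)$ is torsion-free. The kernel of
$$H^{1,1}(A)\to H^2(A(\R),\C)$$
is therefore spanned by the Chern classes of finitely many line bundles $L_j$ which are topologically trivial on $A(\R)$.

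Embed $A$ in a projective space over $\R$ and remove the quadric $\sum x_a^2=0$. This leaves an affine variety $Y_0$ containing $A(\R)$. On $Y_0$ the bundle $L_j$ is generated by finitely many algebraic sections. Write a nowhere vanishing continuous section over $A(\R)$ as a combination of these, and approximate the coefficients by complex polynomials. We obtain an algebraic section of $L_j$ with no zero on $A(\R)$. Let $Y$ be the complement in $Y_0$ of the zero divisors of these sections and of their conjugates. Each $L_j$ is trivial on $Y(\C)$, which proves (b).
\end{proof}

\section{The Construction}\label{sec:construction}

We now build $M$ as a torus bundle over $Y(\R)$. The first step turns a complex line bundle into a real algebraic circle bundle.

\begin{lemma}\label{lemm:circle}
Let $Y$ be an affine real variety and $L$ an algebraic line bundle on $Y(\C)$. After shrinking $Y$, there are an affine real variety $X$, a morphism $X\to Y$ over $\R$ and a polynomial $1$-form $\gamma$ on $X$ such that
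\begin{enumerate}
\item[(a)] $X(\C)\to Y(\C)$ is a principal $\C^*$-bundle,
\item[(b)] $X(\R)\to Y(\R)$ is a principal $\R/\Z$-bundle with connection form $\gamma$,
\item[(c)] $d\gamma$ is the pull-back of a closed polynomial form on $Y$ representing $c_1(L)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s=(s_1,\dots,s_m)$ be algebraic sections generating $L$, and let $\bar s_a(y)=\overline{s_a(\sigma y)}$ be the conjugate sections of the conjugate bundle. The zero divisor of $\sum s_a\bar s_a$ is defined over $\R$ and has no real points, so we may remove it. Put
$$X(\C)=\Big\{(y,v,w)\in Y(\C)\times\C^m\times\C^m\ \Big|\
v\in\C s(y),\ w\in\C\bar s(y),\ \sum v_aw_a=1\Big\},$$
with the real structure $(y,v,w)\mapsto(\sigma y,\bar w,\bar v)$. Since $w$ is determined by $y$ and $v\neq0$, this is the principal $\C^*$-bundle of $L^{-1}$. Its real points over $y\in Y(\R)$ are the unit vectors in the line $\C s(y)$. The form
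$$\gamma=\frac1{2\pi i}\sum w_a\,dv_a$$
is fixed by $c$, and $2\pi i\gamma$ is an algebraic connection form on $X(\C)$. By Chern--Weil theory $d\gamma$ represents $-c_1(L^{-1})=c_1(L)$.
\end{proof}

The idea of the next proof is to continue the harmonic forms along $\lv_1$ as holomorphic classes on $A$, and those along $\lv_2$ as anti-holomorphic classes. The curvature of $M\to T$ then has type $(1,1)$.

\begin{theorem}\label{theo:model}
If $\n$ is bipartite, there are an affine real variety $X$ and a diffeomorphism $X(\R)\to M$ under which all left-invariant tensor fields are polynomial.
\end{theorem}

\begin{proof}
Choose bases of $\Lambda$ and of the lattice $\log(\Gamma\cap\exp\z)$. They identify $T$ with $\R^r/\Z^r$ and make $M\to T$ a principal $\R^m/\Z^m$-bundle, where $m=\dim\z$. We have a left-invariant coframe $\theta_1,\dots,\theta_r,\eta_1,\dots,\eta_m$, where $\theta_j=dx_j$ and $(\eta_k)$ is a connection form. The curvature forms $\Omega_k=d\eta_k$ are constant $2$-forms on $T$ with integral periods. By Lemma \ref{lemm:bipartite},
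\begin{equation}\label{eq:type}
\lv^*=\lv_1^*\oplus\lv_2^*,\qquad \Omega_k\in\lv_1^*\wedge\lv_2^*.
\end{equation}

Let $Y$ be as in Proposition \ref{prop:torus}. Define an $\R$-linear map $a:\lv^*\to H^1(A(\C),\C)$ on $\xi=\sum\xi_j\theta_j$ by
$$a(\xi)=\Big[\sum\xi_j\,dz_j\Big]\ \ \text{for }\xi\in\lv_1^*,\qquad
a(\xi)=\Big[\sum\xi_j\,d\bar z_j\Big]\ \ \text{for }\xi\in\lv_2^*.$$
The class $a(\theta_j)$ is fixed by $c$ and restricts to $[dx_j]$ on $A(\R)=Y(\R)$. By Lemma \ref{lemm:deRham} it is represented on $Y$ by a closed polynomial form $\alpha_j$.

On $Y(\R)$ we have $\alpha_j=dx_j+df_j$ with $f_j$ smooth. Subtracting the differential of a polynomial which is $C^1$-close to $f_j$, we may assume that $x\mapsto x+f(x)$ is a diffeomorphism $Y(\R)\to T$. It is homotopic to the standard identification, and from now on we use it to identify $Y(\R)$ with $T$. Then $\alpha_j=\theta_j$ on $T$.

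Let $\tilde\Omega_k$ be the polynomial $2$-form on $Y$ obtained from $\Omega_k$ by replacing each $\theta_j$ with $\alpha_j$. By \eqref{eq:type} its class is the restriction of a class in $H^{1,1}(A)$. Proposition \ref{prop:torus}(a) gives line bundles $L_k$ on $A(\C)$ with $c_1(L_k)|_T=[\Omega_k]$. Part (b) then shows that
$$[\tilde\Omega_k]=c_1(L_k)\quad\text{in }H^2(Y(\C),\C).$$
This remains true when $Y$ is shrunk. Apply Lemma \ref{lemm:circle} to each $L_k$, and let $X$ be the fibre product over $Y$ of the resulting varieties. By Lemma \ref{lemm:deRham} we can add polynomial forms on $Y$ to their connection forms $\gamma_k$, so that $d\gamma_k=\tilde\Omega_k$.

Now $X(\R)$ and $M$ are principal torus bundles over $T$ with connections of the same curvature. As $H^2(T,\Z)$ is torsion-free, the bundles are isomorphic. Under an isomorphism $\eta_k-\gamma_k$ is a closed form on $T$, say
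$$\eta_k-\gamma_k=\sum_jb_{kj}\theta_j+du_k,\qquad b_{kj}\in\R.$$
A gauge transformation removes the terms $du_k$. The left-invariant coframe of $M$ is then the restriction of the polynomial forms $\alpha_j$ and $\gamma_k+\sum_jb_{kj}\alpha_j$. Finally, shrink $X$ to the set where these are linearly independent. The dual frame is then polynomial as well.
\end{proof}

\section{Isometric Embeddings}\label{sec:embedding}

To finish the construction we must induce a polynomial metric by a polynomial map. We approximate a smooth isometric embedding and absorb the error with spherical harmonics. The identity used for this is the one behind the standard minimal immersions of spheres, see \cite{dCW}.

Let $(S,g_0)$ be the unit sphere in $\R^l$, $l\ge3$, with coordinates $y_1,\dots,y_l$. Denote by $\mathcal C$ the convex cone of finite sums $\sum df_j^2$, where the $f_j$ are polynomials restricted to $S$.

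\begin{lemma}\label{lemm:small}
There are $k\in\mathbb N$ and $C>0$ such that $C\|h\|_{C^k}\,g_0+h\in\mathcal C$ for every polynomial symmetric $2$-tensor $h$ on $S$.
\end{lemma}

\begin{proof}
For an $L^2$-orthonormal basis $\{f_j\}$ of the spherical harmonics of degree $\nu$, rotational invariance gives $\sum df_j^2=\kappa_\nu g_0$. Taking the trace and integrating shows that $\kappa_\nu$ grows polynomially in $\nu$.

Let $w=\sum w_\nu$ be the harmonic expansion of a polynomial. Choosing a basis which contains a multiple of $w_\nu$, we see that $\kappa_\nu\|w_\nu\|_{L^2}^2\,g_0-dw_\nu^2\in\mathcal C$. Since $\sum\nu^{-2}\le2$, the quadratic form $2\sum_{\nu\ge1}\nu^2t_\nu^2-(\sum_{\nu\ge1}t_\nu)^2$ in finitely many variables is a sum of squares. Hence $2\sum\nu^2dw_\nu^2-dw^2\in\mathcal C$. The sum $\sum\nu^2\kappa_\nu\|w_\nu\|^2_{L^2}$ is bounded by a squared Sobolev norm of $w$. So there are $k$ and $C_1$, independent of $w$, with
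\begin{equation}\label{eq:unit}
C_1\|w\|_{C^k}^2\,g_0-dw^2\in\mathcal C.
\end{equation}

Put $\epsilon=\|h\|_{C^k}$, which we may assume positive. We have $h=\sum h_{ab}\,dy_a\,dy_b$ with the polynomials $h_{ab}=h(\nabla y_a,\nabla y_b)$. The identity
$$2u\,dy_a\,dy_b=d(uy_a)\,dy_b+d(uy_b)\,dy_a-du\,d(y_ay_b)$$
expresses $h$ as $\sum du_j\,dv_j$. Here the $v_j$ form a fixed finite list of polynomials, and the $u_j$ are polynomials with $\|u_j\|_{C^k}\le C_2\epsilon$. Set
$$w_j^\pm=\tfrac12\big(\epsilon^{-1/2}u_j\pm\epsilon^{1/2}v_j\big).$$
Then $h=\sum(dw_j^+)^2-\sum(dw_j^-)^2$ and $\|w_j^-\|^2_{C^k}\le C_3\epsilon$. The statement follows from \eqref{eq:unit}.
\end{proof}

\begin{proposition}\label{prop:embedding}
Let $X$ be an affine real variety with $X(\R)$ compact, and let $g$ be a polynomial Riemannian metric on $X(\R)$. Then there is a closed embedding of $X$ into an affine space, defined over $\R$, which induces $g$ on $X(\R)$.
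\end{proposition}

\begin{proof}
Take a closed embedding $x$ of $X$ into an affine space, scaled so that $|x|<1$ on $X(\R)$. By Schmüdgen's theorem \cite{Sch}, a polynomial which is positive on the compact set $X(\R)$ is a sum of squares modulo the ideal of $X$. Writing $1-|x|^2$ in this way and adding the new functions as coordinates, we may assume that $X(\R)\subset S$.

Let $q_1,\dots,q_m$ generate the ideal of $X$, and let $G_0$ be a polynomial tensor on $S$ restricting to $g$. The tensor $b=\sum(q_j^2g_0+dq_j^2)$ is non-negative, and vanishes on a unit vector exactly when that vector is tangent to $X(\R)$. By compactness $G=G_0+tb$ is positive definite on $S$ for large $t$. It still restricts to $g$.

Choose $\delta>0$ with $G-2\delta g_0$ positive definite. By Nash's theorem \cite{Nas-2} this metric is induced by a smooth map of $S$ into a Euclidean space. Approximating that map in $C^{k+1}$ by polynomials $f_j$, we make the polynomial tensor
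$$h=G-2\delta g_0-\sum df_j^2$$
so small that $\delta g_0+h\in\mathcal C$, by Lemma \ref{lemm:small}. Thus $G-\delta g_0=\sum dF_j^2$ for a polynomial map $F$. The restriction to $X$ of $y\mapsto(\sqrt\delta\,y,F(y))$ is the required embedding.
\end{proof}

Theorem \ref{theo:model} and Proposition \ref{prop:embedding} show that (i) implies (ii) in Theorem \ref{theo:main}. By Lemma \ref{lemm:harmonic}, (ii) implies (iii), and clearly (iii) implies (iv).

\section{Polynomial Families of Endomorphisms}\label{sec:families}

In this section we prove the Lie-theoretic criterion on which the converse rests.

\begin{lemma}\label{lemm:grading}
Let $\n_\C=\bigoplus_{j\in\Z}\n_j$ be a grading of a nilpotent Lie algebra, and let $\lambda(s)$ act on $\n_j$ as $s^j$. If $\lambda(s)^*$ has degree at most $k$ in $s$ on $H^k(\n_\C)$ for every $k$, then $\n_j=0$ for all $j\ge2$.
\end{lemma}

\begin{proof}
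Choose a homogeneous basis $\{e_a\}$ such that $e_1,\dots,e_k$ span $\n_+=\bigoplus_{j>0}\n_j$. The form $\xi=e^1\wedge\dots\wedge e^k$ has weight $w=\sum_{j>0}j\dim\n_j$, in the sense that $\lambda(s)^*\xi=s^w\xi$. Every monomial of weight $w$ is the product of $\xi$ and forms $e^a$ of weight zero.

The differential preserves weights. No $(k-1)$-form has weight $w$, so $\xi$ is not exact. Moreover $d\xi$ is a combination of the forms $e^a\wedge\xi$ with $e_a\in\n_0$, and their coefficients are
$$d\xi(e_a,e_1,\dots,e_k)=-\trace(\ad_{e_a}|_{\n_+})=0.$$
So $\xi$ defines a non-zero class of weight $w$ in $H^k(\n_\C)$. Hence $w\le k=\dim\n_+$, which forces $\n_+=\n_1$.
\end{proof}

\begin{proposition}\label{prop:family}
Let $\n$ be a real nilpotent Lie algebra. Let $\phi(s,t)$ be Lie algebra endomorphisms of $\n_\C$, depending polynomially on $(s,t)\in\C^2$, such that
\begin{enumerate}
\item[(a)] $\phi(1,1)$ is the identity and $\phi(0,0)=0$,
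\item[(b)] on each $H^k(\n_\C)$, the map $\phi^*$ has degree at most $k$ in $s$ and at most $k$ in $t$,
\item[(c)] on $H^1(\n_\C)$, the map $\phi(s,t)^*$ is real for real $s$ and $t$.
\end{enumerate}
Then $\n$ is bipartite.
\end{proposition}

\begin{proof}
Let $G$ be the identity component of $\Aut(\n_\C)$ and $G_u$ its unipotent radical. Choose a Levi decomposition $G=L\ltimes G_u$ defined over $\R$, with projection $\pi:G\to L$. The set $U=\{\det\phi\ne0\}$ is connected and contains $(1,1)$. So $\phi(U)\subset G$, and we can put $\psi=\pi\circ\phi$ on $U$.

Every representation of $G$ has an invariant filtration on whose quotients $G_u$ acts trivially, and this filtration has an $L$-invariant splitting. For such a splitting $\psi$ is the block diagonal part of $\phi$. Apply this to $\n_\C$ and to the spaces $H^k(\n_\C)$. It follows that $\psi$ extends to a polynomial family of endomorphisms satisfying (a) and (b).

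For real $(s,t)\in U$, condition (c) says that $\phi^{-1}\bar\phi$ acts trivially on $\lv_\C$. The automorphisms with this property form a normal unipotent subgroup, which lies in $G_u$. Hence $\psi(s,t)$ is real, and so the polynomial $\psi$ has real coefficients.

Fix $t$ with $\det\phi(\cdot,t)\not\equiv0$. Then $\psi(\cdot,t)$ is a point of the connected reductive group $L$ over the field $\C((1/s))$. The Cartan--Iwahori decomposition \cite[Chapter 2, \S1]{MFK} gives
$$\psi(s,t)=k_1(s)\lambda(s)k_2(s),$$
where $k_1,k_2\in L(\C[[1/s]])$ and $\lambda:\C^*\to L$ is a homomorphism. In any representation $k_1$, $k_2$ and their inverses are regular at $s=\infty$. Therefore $\psi(\cdot,t)$ and $\lambda$ have the same degree there. By (b) and Lemma \ref{lemm:grading}, this degree is at most one on $\n_\C$.

The same holds with $s$ and $t$ interchanged. Together with (a) this gives
$$\psi(s,t)=sP+tQ+stR,\qquad P+Q+R=\mathrm{id},$$
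with real linear maps $P,Q,R$. Put $t=s$ in the identity
$$\psi[x,[y,z]]=[\psi x,[\psi y,\psi z]].$$
The left side has degree at most two and the right side is divisible by $s^3$, so both vanish. At $s=1$ this says that $\z$ is central.

The coefficients of $s^2$ and of $t^2$ in $\psi[x,y]=[\psi x,\psi y]$ show that $P+tR$ and $Q+sR$ have Abelian images for all $s$ and $t$. Hence
$$\la=(P+\tfrac12R)\n+\z,\qquad\lb=(Q+\tfrac12R)\n+\z$$
are Abelian ideals. Their sum is $\n$, since $P+Q+R=\mathrm{id}$.
\end{proof}

\section{The Obstruction}\label{sec:obstruction}

The family $\phi$ will come from the Hodge theory of a complexification of $M$. Recall that a mixed Hodge structure has a canonical bigrading $\bigoplus I^{p,q}$, due to Deligne, which is compatible with morphisms, duals and tensor products. We use the following theorem of Deligne and Morgan, see also Hain \cite{Hai}.

\begin{theorem}\cite{Del,Mor}\label{theo:Morgan}
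Let $X$ be a smooth connected complex quasi-projective variety. Let $\g$ be the complex Malcev Lie algebra of the quotient of $\pi_1(X)$ by a term of its lower central series.
\begin{enumerate}
\item[(a)] The space $H^k(X,\C)$ has a mixed Hodge structure whose types $(p,q)$ satisfy $0\le p,q\le k$ and $p+q\ge k$.
\item[(b)] The algebra $\g$ has a mixed Hodge structure for which the bracket and the natural maps $\kappa:H^k(\g)\to H^k(X,\C)$ are morphisms.
\end{enumerate}
\end{theorem}

\begin{proposition}\label{prop:retract}
Let $X$ be a real variety and $i:M\to X(\R)$ a continuous map. Assume that there is a homomorphism $\rho:\pi_1(X(\C),i(\Gamma e))\to N_\C$ such that $\rho\circ i_*$ is the inclusion of $\Gamma$ and $\rho\circ\sigma_*=\bar\rho$. Then $\n$ is bipartite.
\end{proposition}

\begin{proof}
Let $\g$ be the complex Malcev algebra of the largest quotient of $\pi_1(X(\C))$ whose nilpotency class is at most that of $N$. The maps $i_*$ and $\rho$ induce Lie algebra homomorphisms
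$$\n_\C\xrightarrow{\ \iota\ }\g\xrightarrow{\ \varrho\ }\n_\C,\qquad\varrho\circ\iota=\mathrm{id}.$$
Under Nomizu's isomorphism we have $\iota^*=i^*\circ\kappa$, by naturality.

Let $\delta(s,t)$ act as $s^pt^q$ on the component of $\g$ of type $(-p,-q)$. The map $\kappa$ is an isomorphism in degree one, so $\g$ is generated by elements of the types $(-1,0)$, $(0,-1)$ and $(-1,-1)$. Thus $\delta$ is a polynomial family of endomorphisms with $\delta(0,0)=0$. We claim that
$$\phi(s,t)=\varrho\circ\delta(s,t)\circ\iota$$
satisfies the conditions of Proposition \ref{prop:family}. Condition (a) is clear.

The map $\delta(s,t)^*$ acts as $s^pt^q$ on the component of $H^k(\g)$ of type $(p,q)$. If $p>k$ or $q>k$, this component is annihilated by $\kappa$, and hence by $\iota^*$. This proves (b).

Computing with a compactification of $X$ over $\R$ with normal crossing boundary, we see that $c$ preserves the Hodge filtration $F$ and the weight filtration $W$ of $H^1(X(\C),\C)$. It commutes with complex conjugation, so it also preserves $\bar F$. It therefore preserves the three components
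$$I^{1,0}=F^1\cap W_1,\qquad I^{0,1}=\bar F^1\cap W_1,\qquad I^{1,1}=F^1\cap\bar F^1.$$
For a real class $\xi\in H^1(\n)$, the class $\kappa\varrho^*\xi$ is fixed by $c$, because $\rho\circ\sigma_*=\bar\rho$. So are its three components. Their pull-backs to $M$ are real, as $i(M)\subset X(\R)$. This proves (c).
\end{proof}

To deal with the isotropy we need a factorization theorem. It goes back to Arapura \cite{Ara}. For the form stated here see \cite{ACM} and \cite{Cou-Per}.

\begin{theorem}\label{theo:affine}
Let $X$ be a smooth connected complex quasi-projective variety. Every homomorphism $\pi_1(X)\to\Aff(\C)$ with Zariski dense image factors through the fundamental group of an algebraic orbifold of complex dimension one.
\end{theorem}

\begin{theorem}\label{theo:obstruction}
Let $K_0$ be a compact torus of automorphisms of $N$, possibly trivial, and put $H=N\rtimes K_0$. Assume that $\Gamma\backslash H$ is diffeomorphic to a Nash submanifold on which all left-invariant $1$-forms are Nash. Then $\n$ is bipartite.
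\end{theorem}

\begin{proof}
Apply Theorem \ref{theo:AM} to the ambient coordinates and the coefficients of the Maurer--Cartan form $\omega$. This identifies $\Gamma\backslash H$ with a component of $X(\R)$ for a real variety $X$, and extends $\omega$ to an algebraic form defined over $\R$. The component is Zariski dense, so the equation $d\omega+\frac12[\omega,\omega]=0$ holds on all of $X$.

Integrating $\omega$ from the base point $\Gamma e$ gives a monodromy homomorphism
$$\rho:\pi_1(X(\C))\to H_\C=N_\C\rtimes(K_0)_\C.$$
Since $\omega$ is defined over $\R$, we have $\rho\circ\sigma_*=\bar\rho$. If $i$ denotes the inclusion of $M=\Gamma\backslash N$ in $\Gamma\backslash H$, then $\rho\circ i_*$ is the inclusion of $\Gamma$.

We claim that the projection $\rho_0$ of $\rho$ to $(K_0)_\C$ has finite image. As this torus acts faithfully on $\lv_\C$, it suffices to show that $\chi\circ\rho_0$ has finite image for each of its non-trivial weights $\chi$ on $\lv_\C$. Choose $0\neq\xi\in\lv_\C^*$ with $\xi(kv)=\chi(k)\xi(v)$, and regard it as a homomorphism $N_\C\to\C$. Then
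$$(n,k)\mapsto\big(z\mapsto\chi(k)z+\xi(n)\big)$$
is a homomorphism $H_\C\to\Aff(\C)$. Let $\tau$ be its composition with $\rho$. The forms $\xi$ and $\bar\xi$ have different weights under $K_0$, so $\xi$ maps $\lv$ onto $\C$. Hence the group of translations $\tau(i_*\Gamma)=\xi(\Gamma)$ contains a copy of $\Z^2$.

Suppose that $\chi\circ\rho_0$ has infinite image. Then $\tau$ has Zariski dense image, and by Theorem \ref{theo:affine} it factors through the fundamental group of a one-dimensional orbifold. That group is not virtually Abelian, so it is Fuchsian. But nilpotent subgroups of Fuchsian groups are virtually cyclic, and $\tau(i_*\Gamma)$ is not. This contradiction proves the claim.

The kernel of $\rho_0$ thus has finite index. It is invariant under $\sigma_*$ and contains $i_*\Gamma$. The corresponding finite covering of $X(\C)$ is therefore a real variety, with the lift of $\sigma$ which fixes the base point. The map $i$ lifts to its real points, and on its fundamental group $\rho$ takes values in $N_\C$. Proposition \ref{prop:retract} now applies.
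\end{proof}

\begin{proof}[Proof that (iii) implies (i)]
By Lemma \ref{lemm:harmonic}, the vector fields dual to the harmonic $1$-forms are the left-invariant fields in $\z^\perp$. They are Nash and they generate $\n$. Brackets of Nash vector fields are Nash, so all left-invariant vector fields and $1$-forms are Nash. Apply Theorem \ref{theo:obstruction} with $K_0$ trivial.
\end{proof}

\begin{proof}[Proof that (iv) implies (i) for Abelian isotropy algebra]
The identity component $K_0$ of $K$ is a torus. Fix an orthonormal frame $u_0$ of $N$ at $e$. Since $N$ is complete, analytic and simply connected, a frame lies in the orbit of $u_0$ under $N\rtimes K$ exactly when the curvature tensor and all its covariant derivatives have the same components there as at $u_0$. In the left-inv trivialization $N\times O(\n)$ of the frame bundle these are polynomial conditions on the second factor, so finitely many of them suffice.

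The orthonormal frame bundle of the Nash submanifold $M$ is again a Nash submanifold, and the components above are Nash functions on it. Hence $\Gamma\backslash(N\rtimes K)$ is a semi-algebraic submanifold of it, and so is its connected component $\Gamma\backslash H$, where $H=N\rtimes K_0$.

The canonical form and the Levi-Civita connection form are Nash and invariant under isometries. Together they form a coframe of the frame bundle. Their restrictions to $\Gamma\backslash H$ therefore span the left-invariant $1$-forms over $\R$, and Theorem \ref{theo:obstruction} applies.
\end{proof}

\section{Nilmanifolds of Low Dimension}

The following observation completes the proof of Theorem \ref{theo:main}.

\begin{lemma}
If $\dim\n\le5$ and $\n$ is not bipartite, then every left-invariant metric on $N$ has Abelian isotropy algebra.
\end{lemma}

\begin{proof}
If $\dim\z\le1$, then $\z$ is central, and the normal form of an alternating form shows that $\n$ is bipartite. So $\dim\z\ge2$ and $\dim\lv\le3$. If $K_0$ were non-Abelian, we would have $\dim\lv=3$ and $K_0=SO(\lv)$. Then $\z/[\n,\z]$ would be a non-zero quotient of the irreducible module $\Lambda^2\lv$, giving $\dim\n\ge6$.
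\end{proof}

\begin{example}
The Heisenberg algebra, with $[x_j,y_j]=z$ for $1\le j\le n$, is the sum of the Abelian ideals spanned by $x_1,\dots,x_n,z$ and by $y_1,\dots,y_n,z$. The same is true of the complex Heisenberg algebra, regarded as a real algebra. Thus all compact Heisenberg manifolds and the Iwasawa manifold are isometric to non-singular real algebraic sets, for every left-invariant metric.
\end{example}

\begin{example}
For $n\ge3$ let $\n$ have the basis $x,y_1,\dots,y_n$, with non-zero brackets $[x,y_j]=y_{j+1}$ for $j<n$. The structure constants are rational, so $N$ has lattices. The algebra is not two-step, and hence not bipartite. Its lower central series and the centralizer of $\z$ form a complete flag preserved by all automorphisms, so $K$ is always finite. Consequently no left-invariant metric on $\Gamma\backslash N$ is isometric to a Nash submanifold of any Euclidean space. The case $n=3$ is the $4$-dimensional example mentioned in the introduction.
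\end{example}

\begin{example}
Being two-step is not sufficient. Let $\n=\R^3\oplus\Lambda^2\R^3$ with $[v,w]=v\wedge w$. The bracket vanishes on no plane in $\lv=\R^3$, so $\n$ is not bipartite, and (iii) fails for every left-invariant metric. The group $K$ acts on $\lv$ and preserves the given inner product on $\z\cong\Lambda^2\lv$. Unless this is a multiple of the inner product induced from $\lv$, the isotropy algebra is Abelian and (iv) fails as well. The metrics with isotropy algebra $\mathfrak{so}(3)$ belong to the case left open in the introduction.
\end{example}

\end{document}
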